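\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CL}{\mathcal L}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The noncrossing algebra and the Milnor fibre]{The noncrossing algebra and the Milnor fibre: short proofs}
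\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehrer and Zhang found a quadratic presentation of the noncrossing algebra of a finite Coxeter group $W$, and expressed the integral cohomology of the Milnor fibre $F$ and of $F/W$ in terms of this algebra. We give short proofs of both results, over $\Z$ and for every $W$. The presentation is derived from two classical facts about reflection groups. The cohomology is obtained, with coefficients in any $W$-module, by exhibiting the algebra as a quotient of the cochain ring of the standard noncrossing model of the regular orbit space.
\end{abstract}
\maketitle

This note concerns the two principal results of Lehrer and Zhang \cite{LZ22}. Let $W$ be a finite Coxeter group, with complexified hyperplane complement $M$ and non-reduced Milnor fibre $F$. The first result \cite[Theorem 2.1]{LZ22} identifies a quadratic algebra $\CA$, generated by symbols $a_t$ indexed by the reflections, with the algebra $\CB$ which Zhang \cite{Zha22} built from chains of noncrossing partitions. The second computes the cohomology of $M$, $F$ and their quotients from $\CA$. With $\omega=\sum_t a_t$, it includes the formula
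\begin{equation}\label{eq:main}
H^*(F/W;\Z)[-1]\cong\frac{\CA\omega\cap\omega\CA}{\omega\CA\omega},
\end{equation}
in which $H^k$ corresponds to degree $k+1$. They are Theorem \ref{thm:iso} and Corollary \ref{cor:LZ} below.

The proof of the isomorphism in \cite{LZ22} rests on Zhang's basis and relations for $\CB$, on the shellability theorem of \cite{ABW07}, and on Bessis's description of intervals by parabolic subgroups. Over a field, Josuat-Verg\`es and Nadeau \cite{JN21} obtain a basis and a second description of the same algebra through Koszul duality, the cluster complex and Nichols algebras. Our proof assumes only Carter's lemma and Steinberg's enumeration of the positive roots. We keep the plan of \cite{LZ22}, which is to match decreasing monomials on the two sides. However, the relations in $\CB$ and the linear independence are both read off from one formula, \eqref{eq:beta}, and spanning is a single lexicographic rewriting step.

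For the cohomology we take a different route. In \cite{LZ22} one starts from the four chain complexes of \cite{Zha22}, which are derived from the models of Brady, Falk and Watt \cite{BFW18}. These are dualised by means of two families of skew derivations, a unimodular bilinear form and an acyclicity proof which uses bases for the homology of rank-selected subposets. We need none of these. We start from the cell complex $K\simeq M/W$ on which \cite{BFW18} is itself based, and map its cochain ring onto $\CA$. One comparison lemma then yields both the complexes and the acyclicity statements. Besides $K\simeq M/W$, the only further result quoted is Bj\"orner's general theorem on EL-labellings.

Several ingredients are known, although we prove them here. Lemma \ref{lem:order} is due to Athanasiadis, Brady and Watt \cite[Theorem 4.2]{ABW07}, and the sign argument for it follows their ideas. The vectors $p_t$ and Lemma \ref{lem:crit} come from \cite{BW08}. The proof of Lemma \ref{lem:vanish} condenses the induction of \cite[\S2.2]{LZ22}. Formula \eqref{eq:beta} is a closed form of the recursion \cite[Lemma 3.1]{Zha22}, and its use is modelled on Bj\"orner's cycles for geometric lattices \cite{Bjo82}. Lemma \ref{lem:compare} exploits the familiar link between the Cohen--Macaulay and Koszul properties \cite{Pol95,Woo98}. Passing to the infinite cyclic cover is standard (see \cite{Cal05}), and our final recursion is an algebraic counterpart of the retraction in \cite[\S4]{BFW18}.

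\section{Notation and preliminaries}

\subsection{Noncrossing partitions}
Let $(W,S)$ be a finite Coxeter system of rank $n\ge1$, acting on $V=\R^n$, and let $T$ be its set of reflections. The positive root $\rho_t$ of $t\in T$ is normalised so that $t(v)=v-(v,\rho_t)\rho_t$. A \emph{word} is a finite sequence in $T$. Let $\Rex(w)$ be the set of shortest words with product $w$, and let $\ell(w)$ be their length; it is invariant under conjugation. Write $u\le w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$.

Carter's lemma \cite[Lemma 2]{Car72} states that $\ell(w)=\dim\im(w-1)$. It has two standard consequences.
\begin{itemize}
\item[(C1)] The roots of any word in $\Rex(w)$ form a basis of $\im(w-1)$, which is the orthogonal complement of the fixed space of $w$.
\item[(C2)] If $\rho_t\in\im(w-1)$, then $t\le w$.
\end{itemize}
For (C1), note that $\im(w-1)$ lies in the span of these roots. For (C2), if $wp=p-\rho_t$, then $(p,\rho_t)=1$ since $w$ is an isometry. So $tw$ fixes $p$ as well as every vector fixed by $w$.

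For a Coxeter element $\gamma$ we have $\ell(\gamma)=n$, and $\CL=[e,\gamma]$ is the poset of noncrossing partitions. It contains $T$, by (C2). Call a word \emph{admissible} if it lies in $\Rex(w)$ for some $w\in\CL$, that is, if it is a prefix of a word in $\Rex(\gamma)$. This depends only on the length and the product of the word. Both are preserved by the \emph{Hurwitz move} $(r,s)\mapsto(s,srs)$ on two adjacent letters. Such moves push any letter to the right end without altering the others, so every subword of an admissible word is admissible.

\subsection{The order on reflections}
Coxeter elements are conjugate, and conjugation transports all the constructions below. We may therefore choose $\gamma$ as in \cite{LZ22}. For irreducible $W$, take $\gamma=s_1\cdots s_n$, where $S$ is numbered so that, for some $l$, each of $\{s_1,\dots,s_l\}$ and $\{s_{l+1},\dots,s_n\}$ consists of commuting elements. Put
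\[
s_{i+n}=s_i,\qquad x_i=s_1\cdots s_{i-1},\qquad \tau_i=x_is_ix_i^{-1}.
\]
Steinberg \cite[Theorem 6.3]{Ste59} proved that the vectors $x_i\rho_{s_i}$, $1\le i\le|T|$, are exactly the positive roots. Equivalently, $s_1\cdots s_{|T|}$ is an $S$-reduced expression for the longest element. Order $T$ by $\tau_1\prec\dots\prec\tau_{|T|}$. For $1\le i\le |T|$, reducedness and periodicity give, respectively:
\begin{itemize}
\item[(S1)] $x_i^{-1}\rho_{\tau_i}=\rho_{s_i}$, and $x_i^{-1}\rho_{\tau_j}$ is a negative root for $j<i$;
\item[(S2)] $x_i^{-1}\gamma x_i$ is a product of all the simple reflections, each taken once, starting with $s_i$.
\end{itemize}
For reducible $W$, concatenate the reduced expressions belonging to the components; (S1) and (S2) remain true. Words of equal length will be compared lexicographically.

\subsection{The algebra $\CA$}
\begin{definition}[{\cite{LZ22}}]
The graded ring $\CA$ has generators $a_t$ $(t\in T)$ of degree one. Its relations are $a_ra_s=0$ whenever $(r,s)$ is not admissible (that is, $r=s$ or $rs\not\le\gamma$), and
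\begin{equation}\label{eq:rel}
\sum_{(r,s)\in\Rex(u)}a_ra_s=0\qquad(u\in\CL,\ \ell(u)=2).
\end{equation}
\end{definition}
For a word $\bt=(t_1,\dots,t_k)$ put $a_\bt=a_{t_1}\cdots a_{t_k}$. For $w\in\CL$, let $\CA_w$ be the span of the $a_\bt$ with $\bt\in\Rex(w)$.

\subsection{The algebra $\CB$}
Let $w\in\CL$ have length $k$. Hurwitz moves define an action of the $k$-string braid group on $\Rex(w)$. Lift $\pi\in\Sym_k$ to a braid $\underline\pi$ by means of a reduced expression, and set
\[
\beta_\bt=\sum_{\pi\in\Sym_k}\sgn(\pi)\,\underline\pi.\bt\ \in\ \Z\Rex(w)\qquad(\bt\in\Rex(w)).
\]
\begin{definition}[{\cite{Zha22}}]
Let $\CB_w$ be the span of these elements, and let $\CB=\bigoplus_{w\in\CL}\CB_w$. The product $\beta_\bt\beta_{\bt'}$ is $\beta_{(\bt,\bt')}$ if the concatenation $(\bt,\bt')$ is admissible, and is zero otherwise.
\end{definition}
We need not assume that this product is well defined, since that will follow from the proof of Theorem \ref{thm:iso}.

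Identify a word with its chain of partial products. Put $[j]=\{1,\dots,j\}$. For $I\subseteq[k]$, let $t_I$ be the product of the $t_i$, $i\in I$, in increasing order of $i$.

\begin{lemma}
For an admissible word $\bt=(t_1,\dots,t_k)$,
\begin{equation}\label{eq:beta}
\beta_\bt=\sum_{\pi\in\Sym_k}\sgn(\pi)\,\bigl(t_{\pi[1]}<t_{\pi[2]}<\dots<t_{\pi[k]}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Fix $\pi$ and $j$, and put $I=\pi^{-1}[j]$. Write $\pi=\pi'\pi''$ with $\pi'\in\Sym_j\times\Sym_{k-j}$ and $\pi''$ as short as possible, so that $\underline\pi=\underline{\pi'}\,\underline{\pi''}$. The braid $\underline{\pi''}$ brings the letters indexed by $I$ to the front, in their original order. They only move left, so they are unchanged. The braid $\underline{\pi'}$ preserves the product of the first $j$ letters. Hence the $j$th partial product of $\underline\pi.\bt$ is $t_I$. Now replace $\pi$ by $\pi^{-1}$ in the sum.
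\end{proof}

\section{The isomorphism of $\CA$ with $\CB$}

\subsection{The theorem}
\begin{theorem}\label{thm:iso}
There is an isomorphism of graded rings $\CA\to\CB$ with $a_t\mapsto\beta_t$ for $t\in T$. Moreover $\CA=\bigoplus_{w\in\CL}\CA_w$, and the $a_\bt$ with $\bt\in\Rex(w)$ decreasing form a $\Z$-basis of $\CA_w$.
\end{theorem}

We use two lemmas, which are proved in \S\ref{sec:lemmas}.

\begin{lemma}\label{lem:vanish}
If $\bt$ is not admissible, then $a_\bt=0$.
\end{lemma}

\begin{lemma}\label{lem:order}
For $w\in\CL$, a word in $\Rex(w)$ is increasing if and only if it is the lexicographically first element of $\Rex(w)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
By Lemma \ref{lem:vanish}, $\CA$ is the free abelian group on all words, modulo the inadmissible words and the sums
\begin{equation}\label{eq:sum}
\sum_{(r,s)\in\Rex(u)}(\bx,r,s,\by),
\end{equation}
where $\bx,\by$ are words and $u$ is as in \eqref{eq:rel}. The terms of one such sum all have the same length and product. Hence $\CA=\bigoplus_w\CA_w$, and
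\begin{equation}\label{eq:Aw}
\CA_w=\Z\Rex(w)\big/\bigl\langle\text{the sums \eqref{eq:sum} which lie in }\Z\Rex(w)\bigr\rangle.
\end{equation}

\emph{The map $\bt\mapsto\beta_\bt$ kills these sums.} Let $r,s$ occupy positions $i,i+1$. Pair each permutation $\pi$ which lists $i$ before $i+1$ with the permutation $\pi'$ obtained by exchanging these two values. A set $\pi[j]$ contains neither position, or only $i$, or both; in the last case they contribute the fixed factor $u$ to $t_{\pi[j]}$. So the chain of $\pi$ in \eqref{eq:beta} is a function $c(r)$ of $r$ alone, and the chain of $\pi'$ is $c(s)$. The pair contributes $\pm\sum_{(r,s)}(c(r)-c(s))$. This is zero because $(r,s)\mapsto(s,srs)$ permutes $\Rex(u)$. We obtain a surjection $\CA_w\to\CB_w$ with $a_\bt\mapsto\beta_\bt$.

\emph{The decreasing monomials span $\CA_w$.} If $\bt\in\Rex(w)$ is not decreasing, then $t_i\prec t_{i+1}$ for some $i$. By Lemma \ref{lem:order}, $(t_i,t_{i+1})$ is the first word in $\Rex(t_it_{i+1})$. So \eqref{eq:rel} expresses $a_\bt$ through words later than $\bt$. As $\Rex(w)$ is finite, this rewriting terminates.

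\emph{Their images are independent.} Let $\bt$ be decreasing and $\pi\ne1$. Let $j$ be least with $\pi(j)\ne j$, so that $\pi(j)>j$. The term of $\pi$ in \eqref{eq:beta} is a word beginning with $t_1,\dots,t_{j-1},t_{\pi(j)}$, and $t_{\pi(j)}\prec t_j$. Thus $\beta_\bt$ is $\bt$ plus a combination of earlier words, and independence follows.

Therefore the decreasing monomials form a basis, and $\CA\to\CB$ is bijective. By Lemma \ref{lem:vanish}, it carries the product of $\CA$ to the rule defining the product of $\CB$.
\end{proof}

\subsection{Proofs of the two lemmas}\label{sec:lemmas}
For $t=\tau_i$, let $p_t\in V$ be the vector such that $(p_t,v)$ is the coefficient of the simple root $\rho_{s_i}$ in $x_i^{-1}v$. By (S1),
\begin{equation}\label{eq:signs}
(p_t,\rho_t)=1,\qquad (p_t,\rho_r)\le0\quad\text{for }r\prec t.
\end{equation}
Every simple reflection other than $s_i$ fixes $x_i^{-1}p_t$, so (S2) gives
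\begin{equation}\label{eq:gp}
\gamma p_t=tp_t=p_t-\rho_t.
\end{equation}

\begin{lemma}\label{lem:crit}
A word $(t_1,\dots,t_k)$ is admissible if and only if $(p_{t_i},\rho_{t_j})=0$ for all $i<j$.
\end{lemma}
\begin{proof}
Let $\by\in\Rex(w)$ with $w\in\CL$. By induction, it suffices to show that $(t,\by)$ is admissible if and only if $p_t$ is orthogonal to the roots of $\by$. If $(t,\by)$ is admissible, then $\by$ extends to a word in $\Rex(t\gamma)$. Since $t\gamma$ fixes $p_t$, (C1) gives the orthogonality. Conversely, orthogonality implies that $\gamma w^{-1}p_t=p_t-\rho_t$, so $t\le\gamma w^{-1}$ by (C2). A word in $\Rex(\gamma w^{-1})$ starting with $t$, followed by $\by$, lies in $\Rex(\gamma)$ and has $(t,\by)$ as a subword.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vanish}]
We use induction on the length $k\ge2$ of $\bt$. The case $k=2$ is a defining relation. For $k>2$ we may assume that $(t_1,\dots,t_{k-1})$ and $(t_2,\dots,t_k)$ are admissible. By Lemma \ref{lem:crit}, $p_{t_1}$ is then orthogonal to $\rho_{t_{k-1}}$ but not to $\rho_{t_k}$. So it is orthogonal to no other positive root in the plane which they span. Relation \eqref{eq:rel} replaces $a_{t_{k-1}}a_{t_k}$ by terms $-a_ra_s$, where $r\ne t_{k-1}$ and $\rho_r$ lies in this plane. Each word $(t_1,\dots,t_{k-2},r)$ is therefore inadmissible, and its monomial vanishes by induction.
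\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:order}]
The first word is increasing, because a Hurwitz move at a descent produces an earlier word. Conversely, let $(t_1,\dots,t_k)\in\Rex(w)$ be increasing. By induction on $k$, it suffices to show that no word in $\Rex(w)$ starts with a letter $r\prec t_1$. If one does, then $\rho_r=\sum_ic_i\rho_{t_i}$ by (C1). Some $c_j$ is positive, since all these roots are positive; take the least such $j$. By Lemma \ref{lem:crit} and \eqref{eq:signs},
\[
0\ \ge\ (p_{t_j},\rho_r)=c_j+\sum_{i<j}c_i\,(p_{t_j},\rho_{t_i})\ \ge\ c_j>0,
\]
a contradiction.
\end{proof}

\section{Cochain complexes for Milnor fibres and hyperplane complements}

\subsection{The theorem}
Let $Q(v)=\prod_{t\in T}(\rho_t,v)^2$ on $V\ot\C$. The group $W$ acts freely on $M=\{Q\ne0\}$ and on $F=Q^{-1}(1)$. A left $\Z W$-module $U$ therefore defines local systems on $M/W$ and $F/W$. On the graded group $E=U\ot\CA$ define
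\[
\lambda(\xi\ot x)=\sum_{t\in T}t\xi\ot a_tx,\qquad
\mu(\xi\ot x)=(-1)^{k+1}\xi\ot x\omega\qquad(\xi\in U,\ x\in\CA_k).
\]
Clearly $\lambda\mu=-\mu\lambda$.

\begin{theorem}\label{thm:coh}
For every left $\Z W$-module $U$ and every $k$:
\begin{enumerate}
\item $(E,\lambda)$ and $(E,\mu)$ are acyclic complexes;
\item $H^k(M/W;U)\cong H^k(E,\lambda+\mu)$;
\item $H^k(F/W;U)\cong H^{k+1}(\mu E,\lambda)=(\mu E_k\cap\lambda E_k)/\lambda\mu E_{k-1}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:LZ}
The integral cohomology of $M/W$ is that of $\CA$ with differential $x\mapsto\omega x-(-1)^{\deg x}x\omega$. The integral cohomology of $F/W$ is that of
\[
0\to\CA_0\omega\to\CA_1\omega\to\dots\to\CA_{n-1}\omega\to0
\]
under left multiplication by $\omega$, and \eqref{eq:main} holds. The same statements hold for $M$ and $F$ if $\CA$ is replaced by $\mathscr A=\Z W\ot\CA$, and $\omega$ is replaced by $\sigma=\sum_tt\ot a_t$ on the left and by $\varsigma=1\ot\omega$ on the right. In particular,
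\[
H^*(F;\Z)[-1]\cong(\mathscr A\varsigma\cap\sigma\mathscr A)/\sigma\mathscr A\varsigma .
\]
\end{corollary}
\begin{proof}
Take $U=\Z$ and $U=\Z W$. Since $W$ is finite, $H^*(Y/W;\Z W)\cong H^*(Y;\Z)$ for $Y=M,F$.
\end{proof}

These are Theorems 4.13, 4.14, 4.16, 4.18 and Corollaries 4.17, 4.19 of \cite{LZ22}. The differentials there multiply $\Z W$ by $t$ on the right; the map $w\mapsto w^{-1}$ converts one convention into the other.

\subsection{A comparison lemma}
A \emph{symbol} is a sequence $[w_1|\cdots|w_k]$, $k\ge0$, of elements of $\CL\setminus\{e\}$ whose product $w$ lies in $\CL$ and satisfies $\ell(w)=\sum_i\ell(w_i)$. Its \emph{degree} is $k$ and its \emph{weight} is $\ell(w)$. Let $C$ be the free abelian group on the symbols. It is a ring under concatenation, a product being zero when the concatenation is not a symbol. Put
\[
b[w_1|\cdots|w_k]=\sum_{i=1}^k(-1)^i\sum_{e<v<w_i}[w_1|\cdots|w_{i-1}|v|v^{-1}w_i|w_{i+1}|\cdots|w_k].
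\]
Set $a_w=0$ for $w\notin T$. By Lemma \ref{lem:vanish}, there is a surjective ring homomorphism
\[
\theta:C\to\CA,\qquad[w_1|\cdots|w_k]\mapsto a_{w_1}\cdots a_{w_k}.
\]

\begin{lemma}\label{lem:compare}
Let $X$ be an abelian group with endomorphisms $l_w,r_w$ for $w\in\CL\setminus\{e\}$. Suppose that
\[
D(\xi\ot c)=\sum_wl_w\xi\ot[w]c\;+\;\xi\ot bc\;-\;(-1)^{\deg c}\sum_wr_w\xi\ot c[w]
\]
satisfies $D^2=0$. Then $1\ot\theta$ is a quasi-isomorphism from $(X\ot C,D)$ to $X\ot\CA$ with the differential
\[
\xi\ot x\mapsto\sum_{t\in T}l_t\xi\ot a_tx-(-1)^{\deg x}\sum_{t\in T}r_t\xi\ot xa_t.
\]
\end{lemma}
\begin{proof}
The maximal chains of an interval $[u,v]$ of $\CL$ are labelled by the words in $\Rex(u^{-1}v)$. By Lemma \ref{lem:order}, each interval has exactly one increasing maximal chain, and it is the lexicographically first. A bounded graded poset with such an edge labelling is shellable \cite[Theorem 2.3]{Bjo80}. Hence each open interval $(e,w)$ has reduced integral cohomology only in its top dimension $\ell(w)-2$.

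Taking partial products identifies the symbols of product $w\ne e$ with the chains in $(e,w)$. Degree $k$ corresponds to dimension $k-2$, and $-b$ to the simplicial coboundary. So this summand of $(C,b)$ has cohomology only in degree $\ell(w)$. There the symbols are the words in $\Rex(w)$, and the image of $b$ is spanned by the sums \eqref{eq:sum}. By \eqref{eq:Aw}, $\theta:(C,b)\to(\CA,0)$ is a quasi-isomorphism.

Its kernel $J$ is thus a bounded acyclic complex of free abelian groups, so $(X\ot J,1\ot b)$ is acyclic. Since $\theta$ is multiplicative and $\theta b=0$, the map $1\ot\theta$ intertwines the two operators in the statement. Its kernel is $X\ot J$, because $\CA$ is free. Now $b$ preserves weight, while the other terms of $D$ raise it. So $(X\ot J,D)$ has a finite filtration by weight with acyclic quotients, and is acyclic.
\end{proof}

\subsection{Two acyclic complexes}
\begin{proof}[Proof of Theorem \ref{thm:coh}(1)]
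Take $X=U$, $l_w=0$ and $r_w=1$. Identify a symbol with the chain $w_1<w_1w_2<\dots<w_1\cdots w_k$. Then $-D$ is the coboundary of the augmented cochain complex of $\CL\setminus\{e\}$, with constant coefficients $U$. This poset is a cone with apex $\gamma$. By Lemma \ref{lem:compare}, $(E,\mu)$ is acyclic.

Next take $l_w=1$ and $r_w=0$, and use the chain $w_1\cdots w_k>w_2\cdots w_k>\dots>w_k$. Now $D$ is the coboundary of the same cone, so $E$ is acyclic for $\xi\ot x\mapsto\xi\ot\omega x$. The automorphism of $E$ given by $\xi\ot x\mapsto w\xi\ot x$ for $x\in\CA_w$ carries this differential to $\lambda$, because $a_tx$ is zero or lies in $\CA_{tw}$.
\end{proof}

\subsection{The hyperplane complement and the Milnor fibre}
Let $K$ be the $\Delta$-complex whose $k$-simplices are the symbols of degree $k$. The $0$th face of $[w_1|\cdots|w_k]$ omits $w_1$, the $k$th omits $w_k$, and for $0<i<k$ the $i$th replaces $w_i|w_{i+1}$ by $w_iw_{i+1}$. The following classical result combines \cite{Bra01,BW02,Bes03} with \cite{Bri71,Del72}. It is recalled in this form in \cite[\S\S2--3]{BFW18} for irreducible $W$, and the general case follows by taking products.

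\begin{theorem}\label{thm:K}
There is a homotopy equivalence $K\to M/W$ which takes each edge $[t]$, $t\in T$, to a loop represented by a positive half-turn in $M$ about the hyperplane of $t$.
\end{theorem}

Such a loop has monodromy $t$ in the cover $M\to M/W$, and along it $Q$ winds once around $0$. Hence the edge $[w]$ has monodromy $w$ and winding number $\ell(w)$.

\begin{proof}[Proof of Theorem \ref{thm:coh}(2)]
For $X=U$, $l_w=w$ and $r_w=1$, the complex $(X\ot C,D)$ is the simplicial cochain complex of $K$ with local coefficients $U$. Apply Lemma \ref{lem:compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coh}(3)]
Since $Q$ is homogeneous of degree $2|T|$, the map $(v,z)\mapsto(\exp(z/(2|T|))v,z)$ identifies $(F/W)\times\C$ with the infinite cyclic cover
\[
\{(v,z)\in(M/W)\times\C\mid Q(v)=\exp z\}
\]
of $M/W$. So $F/W$ is homotopy equivalent, compatibly with the local systems, to the corresponding cover of $K$. This cover has vertex set $\Z$, and the lifts of $[w]$ run from $m-\ell(w)$ to $m$. Index the lifts of each simplex by their last vertex. The cochain complex of the cover is then $(X\ot C,D)$, where $X=U^\Z$ consists of all sequences $(\xi_m)_{m\in\Z}$ and
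\[
(l_w\xi)_m=w\xi_m,\qquad(r_w\xi)_m=\xi_{m-\ell(w)}.
\]
By Lemma \ref{lem:compare}, $H^*(F/W;U)$ is the cohomology of $E^\Z$ with the differential
\[
(\partial f)_m=\lambda f_m+\mu f_{m-1}.
\]

The map $f\mapsto\mu f_0$ is a surjective chain map $(E^\Z,\partial)\to(\mu E,-\lambda)$ which raises degree by one. We show that its kernel is acyclic. Suppose that $\partial f=0$ and $\mu f_0=0$. It suffices to find $g$ with $g_0=0$ and
\begin{equation}\tag{$*_m$}
\lambda g_m+\mu g_{m-1}=f_m
\end{equation}
for all $m\in\Z$. Whatever the value of $g_{m-1}$, the condition $\partial f=0$ gives
\[
\lambda(f_m-\mu g_{m-1})=-\mu(f_{m-1}-\lambda g_{m-1}).
\]
The right side vanishes if $m=1$, and also whenever $(*_{m-1})$ holds. Since $(E,\lambda)$ is acyclic, we can therefore solve $(*_1),(*_2),\dots$ in turn for $g_1,g_2,\dots$. The left side vanishes whenever $(*_m)$ holds. Since $(E,\mu)$ is acyclic, we can likewise solve $(*_0),(*_{-1}),\dots$ in turn for $g_{-1},g_{-2},\dots$.

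Thus $H^k(F/W;U)\cong H^{k+1}(\mu E,\lambda)$. By part (1), the kernel of $\lambda$ on $\mu E_k$ is $\mu E_k\cap\lambda E_k$, which gives the last equality.
\end{proof}

\section{Complements}

\begin{remark}
If $U$ is a finite-dimensional $\C W$-module, then $H^*(Y/W;U)\cong(H^*(Y;\C)\ot_\C U)^W$ for $Y=M,F$. So Theorem \ref{thm:coh} also contains the multiplicity formulae of \cite[Theorem 4.20]{LZ22}.
\end{remark}

\begin{remark}
Concatenation in $C$ is the cup product on $K$. Since $\theta$ is multiplicative, the description of $H^*(M/W;\Z)$ in Corollary \ref{cor:LZ} is an isomorphism of rings.
\end{remark}

\begin{remark}
In the arXiv text of \cite{LZ22}, whose numbering we have used, the dual complex for $F$ is obtained from a decomposition $\CA_k=d(\CA_{k+1})\oplus\CA_{k-1}\omega$ (Proposition 4.15 there). This decomposition does not hold over $\Z$ when $|T|>1$. Indeed $d(a_ra_s)=a_r-a_s$ for admissible $(r,s)$, so the coefficients of any element of $d(\CA_2)+\Z\omega$ have sum divisible by $|T|$. The proof above uses no such decomposition, and shows that the integral descriptions of $H^*(F)$ and $H^*(F/W)$ are correct as stated.
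\end{remark}

\end{document}
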